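\documentclass[onecolumn]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Lock-in and Sawtooth Volatility in the Time Horizon Minority Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volatility $\sigma$ of the Time Horizon Minority Game (THMG) is known in terms of a Markov Chain with $2^{m+\tau}$ states. Numerically it is nearly periodic in the horizon $\tau$, with peaks at which the game turns deterministic. We derive this structure for the crowded game with real histories. A Lyapunov function exists for every $\tau$, and the game reaches its least possible value with probability tending to one as $\tau$ grows. Deterministic cycles exist exactly when $2^{m+1}$ divides $\tau+1$, and we give their common volatility in closed form. At $k\le m/2$ steps below such a peak, $\sigma/N\simeq\binom{2k+2}{k+1}4^{-k-1}$ with an explicit error bound. For $k=1$ we also solve the stochastic stationary state exactly.
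\end{abstract}

\section{Introduction}

Competition between adaptive agents can produce large and highly organized fluctuations. The Minority Game (MG) \cite{challet,savit} is the standard setting in which to study them: $N$ agents see the last $m$ outcomes, and each tries to join the smaller of two groups. Hart, Jefferies and Johnson \cite{thmg} introduced the Time Horizon Minority Game (THMG), in which strategies are scored on the last $\tau$ steps only. They expressed its volatility through a transition matrix of size $2^{m+\tau}$, and their simulations showed an approximate period $2^{m+1}$ in $\tau$. They explained why an Eulerian cycle on the de Bruijn graph of histories persists when $2^{m+1}$ divides $\tau+1$, and observed that the game finds one. Satinover and Sornette later decomposed the same matrix into cycles \cite{satinover}, while Challet \emph{et al.} treated gradual forgetting by mean-field methods \cite{finite}. For the basic MG, the role of the de Bruijn graph and its Eulerian trails is discussed in Refs.~\cite{memory,dmg,herd}. Acosta \emph{et al.} \cite{acosta} proved strict period-two dynamics for a population containing every possible agent, and computed its crowd sizes. Strictly alternating outcomes give the Eulerian walker, or rotor walk \cite{priezzhev,holroyd,metzler}, and walks that prefer their least-used edge have been studied with unlimited memory \cite{cooper}. To our knowledge, it has not been proved that the THMG finds its cycles, and its volatility has not been obtained in closed form.

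Here we address both questions for a fixed realization of the quenched disorder. We take real histories, two strategies per agent from the full strategy space, and $N$ larger than a threshold which is polynomial in $P=2^m$ and independent of $\tau$. Write
\begin{equation}
L=\tau+1=2P\lambda-k,\qquad \lambda\ge1,\quad 0\le k<2P .
\end{equation}
We call a window of $L$ steps \emph{balanced} if it uses no edge of the de Bruijn graph more than $\lambda$ times. We show that a balanced game stays balanced, and that the probability of never becoming balanced is exponentially small in $\tau$, for every $k$. The scores of a balanced game are built from just $k+1$ missing edges, however large $\lambda$ is. This is the origin of the periodicity, and it allows $\sigma$ to be found without the transition matrix. Section 2 reduces the crowded game to a rule on the graph. Section 3 derives the dynamics of the THMG from this rule. Section 4 obtains the volatility, and Section 5 concludes and states what remains open.

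\section{The crowded Minority Game (MG)}

At each time $t=0,1,\dots$ an odd number $N$ of agents choose actions $\pm1$. Their sum is the attendance $A[t]$, and the outcome is $w_t=-\Sgn A[t]$. The history $\mu_t$ consists of the last $m\ge1$ outcomes, with $\mu_0$ arbitrary. Histories are the nodes of the de Bruijn graph, and step $t$ is the edge $e_t=(\mu_t,w_t)$ from $\mu_t$ to $\mu_{t+1}$. This graph is strongly connected and has $2P$ edges, with two exits and two entrances at each node. Its only loops are at the two constant histories.

Agent $i$ holds strategies $a_i,a_i'\in\{\pm1\}^P$. These are drawn independently and uniformly, and they form the quenched disorder $\Omega$. For $e=(\mu,w)$, let $x(e)$ be $w$ times the $\mu$'th unit vector of $\mathbb Z^P$. If $u$ is the sum of $x(e_s)$ over the steps being scored, then strategy $a$ has score $a\cdot u$. Each agent follows her better strategy, and tosses a fair coin if the two scores agree. Put $\omega_i=(a_i+a_i')/2$ and $\xi_i=(a_i-a_i')/2$. As in Ref.~\cite{thmg}, the attendance at history $\mu$ is $A_D$ plus a sum of $N_U$ fair signs, where
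\begin{equation}
A_D=\sum_i\big[\omega_i^\mu+\xi_i^\mu\Sgn(\xi_i\cdot u)\big],\qquad
N_U=\#\{i:\xi_i^\mu\ne0,\ \xi_i\cdot u=0\}
\label{att}
\end{equation}
and $\Sgn0=0$.

The components of $\xi$ are independent, and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. In terms of the symmetric variable $X=\sum_{\nu\ne\mu}\xi^\nu u_\nu$, the disorder averages of $A_D/N$ and $N_U/N$ are
\begin{equation}
f(u,\mu)=\tfrac12\E\Sgn(u_\mu+X),\qquad g(u,\mu)=\tfrac12\Pr(X=u_\mu).
\label{f}
\end{equation}
Thus $f$ has the sign of $u_\mu$, and $|f|\le\frac12$. For $u_\mu\neq0$, symmetry gives $|f|-g=\frac12\Pr(|X|<|u_\mu|)\ge\frac12\Pr(X=0)$. For $u_\mu=0$ we have $f=0$ and $g=\frac12\Pr(X=0)$. Now $X$ is the difference of two independent copies of $\sum_{\nu\ne\mu}(1+a^\nu)u_\nu/2$, which takes at most $\|u\|_1+1$ values. The Cauchy--Schwarz inequality therefore gives $\Pr(X=0)\ge1/(\|u\|_1+1)$.

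Set $K=(m+3)P+1$ and fix $0<\epsilon<1/(2K+2)$. We call $\Omega$ \emph{crowded} if
\begin{equation}
\big|(A_D\pm N_U)/N-(f\pm g)\big|\le\epsilon
\label{crowded}
\end{equation}
for both signs, all $\mu$, and all integer vectors with $\|u\|_1\le K$. Each of $A_D\pm N_U$ is a sum of $N$ independent terms $\pm1$. By Hoeffding's inequality, Eq.~(\ref{crowded}) fails with probability at most
\begin{equation}
4P(2K+1)^P e^{-N\epsilon^2/2}.
\end{equation}
Hence $N\gg m^3P^3$ suffices, and $\epsilon$ can be taken to zero as $N\to\infty$. \emph{From now on $\Omega$ is fixed and crowded}, and probabilities refer to the coin tosses.

The numbers $A_D\pm N_U$ are the extreme values that the attendance can take. The bounds above thus give the following rule, whenever $\|u\|_1\le K$.

\begin{quote}
\emph{Least-used rule.} If $u_\mu\ne0$ at the current history $\mu$, the game is certain to take the exit that has been used less often in the scored steps. If $u_\mu=0$, which we call a \emph{tie}, each exit has probability at least $p$.
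\end{quote}

Here $p=p(\Omega)>0$ is a minimum over finitely many pairs $(u,\mu)$, so it does not depend on $\tau$. The rule extends the period-two property of Ref.~\cite{acosta}, where $u$ has entries $0,\pm1$ only.

The volatility is defined by $\sigma^2=\overline{A^2}-\overline A^{\,2}$, where a bar denotes the long-time average along one run. In the THMG these averages exist almost surely, since the windows form a finite Markov Chain. The law of large numbers for bounded martingale differences gives $\sigma^2=\Var A_D+\overline{N_U}$, where $\Var$ is the variance in time. Write $f_t=f(u(t),\mu_t)$. Provided that $\|u(t)\|_1\le K$ throughout, Eq.~(\ref{crowded}) gives
\begin{equation}
\big|\sigma^2/N^2-\Var f\big|\le\eta,\qquad \eta=2\epsilon+1/N .
\label{varf}
\end{equation}
Note also that $f_t=-w_t|f_t|$.

In the basic MG all past steps are scored, so $u(t)$ equals $U(t)=\sum_{s=0}^{t-1}x(e_s)$. Starting from $U(0)=0$, the rule keeps every $U_\mu$ in $\{0,\pm1\}$. It follows that \emph{in the first $L$ steps of the basic MG, each edge is used at most}
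\begin{equation}
\frac{L}{2P}+\frac{m+3}{2}
\label{first}
\end{equation}
\emph{times.} To see this, view edges as words of length $m+1$, and let $C(y)$ count those of the $L$ edges that end in the word $y$. For $y$ of length $j\le m$, the sum $C(y{+})+C(y{-})$ differs from $C(y)$ by at most one. The difference $C(y{+})-C(y{-})$ is the sum of $U_\mu(L)$ over the $2^{m-j}$ histories ending in $y$. Hence the largest count $C_j$ at length $j$ obeys $C_{j+1}\le(C_j+1+2^{m-j})/2$, with $C_0=L$. By induction $C_j\le L2^{-j}+j2^{m-j}+1$, and $j=m+1$ gives Eq.~(\ref{first}).

\section{Time Horizon Minority Game (THMG)}

The THMG starts from zero scores and coincides with the basic MG for $t\le\tau$. For $t\ge\tau$ the scored steps are $e_{t-\tau},\dots,e_{t-1}$, so
\begin{equation}
u(t)=U(t)-U(t-\tau).
\end{equation}
Let $n_e(t)$ be the number of times that $e$ occurs among these steps. We call $\mu_t$ the \emph{head} and $\mu_{t-\tau}$ the \emph{tail}. Appending the current step gives the window $W_t=(e_{t-\tau},\dots,e_t)$ of length $L$. Let $M_t$ be the largest multiplicity of an edge in $W_t$.

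\paragraph{A Lyapunov function.}
\emph{However ties are resolved,}
\begin{equation}
M_t\le M_{t-1}\quad\text{and}\quad\|u(t)\|_1\le K\qquad\text{for all }t>\tau .
\label{lyap}
\end{equation}
Every departure from $\mu_t$ in $W_t$ directly follows an arrival at $\mu_t$ in $W_{t-1}$. There are at most $2M_{t-1}$ such arrivals, and one of the departures is the current step. The exits $e,e'$ of $\mu_t$ therefore satisfy $n_e(t)+n_{e'}(t)\le2M_{t-1}-1$. The rule selects an exit with the smaller count, and this count is at most $M_{t-1}-1$. No other count increases, so $M_t\le M_{t-1}$.

It remains to check that the rule applies. If it has held before time $t$, then $n_e(t)\le M_\tau$ for all $e$. By Eq.~(\ref{first}),
\[
\|u(t)\|_1\le\sum_e\big[M_\tau-n_e(t)\big]=2PM_\tau-\tau\le K .
\]
Thus the rule holds at time $t$ too, and Eq.~(\ref{lyap}) follows by induction.

The least possible value of $M_t$ is $\lambda$, and the windows which attain it are the balanced ones. By Eq.~(\ref{lyap}), a balanced game stays balanced. In such a game we say that edge $e$ carries $h_e(t)=\lambda-n_e(t)\ge0$ \emph{holes}. Since $\sum_ex(e)=0$,
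\begin{equation}
\sum_e h_e(t)=k+1,\qquad u(t)=-\sum_e h_e(t)\,x(e).
\label{holes}
\end{equation}
At each step the head fills a hole, taking an exit which has the most holes. The tail then creates a hole on the edge that is forgotten. The scored steps form a walk from tail to head, so the holes decompose into a simple path from head to tail (possibly empty) and simple cycles.

\paragraph{Deterministic cycles.}
Suppose that $k=0$ and that $W_t$ is balanced. Then $W_t$ uses every edge exactly $\lambda$ times, so it is closed. The only hole at the next step is the edge just forgotten, and the game must repeat it. The game is thus \emph{locked} with period $L$. These are the cycles found in Ref.~\cite{thmg}. They are the multi de Bruijn sequences, and there are $\binom{2\lambda}{\lambda}^P$ such windows \cite{tesler}.

There are no other deterministic cycles: \emph{a run with only finitely many ties has $k=0$ and becomes locked.} To show this, let $v(t)=u(t)+x(e_t)$ be the sum of $x$ over $W_t$. We first note that
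\begin{equation}
W_t\text{ closed and }v(t)=0\quad\Longrightarrow\quad k=0\text{ and }W_t\text{ is balanced.}
\label{closed}
\end{equation}
Indeed, the two exits of each node then have equal counts. If they have the maximal count, so do both entrances. By strong connectivity all counts are equal.

After its last tie the run is deterministic, and hence eventually periodic. We work in the periodic part. There $\|v(t)\|_1=\|u(t)\|_1-1\le\|v(t-1)\|_1$, so $\|v\|_1$ is constant. A visited node must use both exits, since otherwise the exit taken would not be the less used one. Hence every edge is used.

Consequently there is a time $t$ at which $e_t$ is a loop and $e_{t+1}$ is the other exit of the same node. The count of the loop minus that of the other exit is at most $-1$ at time $t$, and at least $1$ at time $t+1$. The step $e_t$ accounts for only one unit of this change. The forgotten edge $e_{t-\tau}$ must therefore be that other exit, so $W_t$ is closed.

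Now let $W_s$ be any closed window, with first edge $e$. Let $e'$ be the other exit of the same node, and let $n,n'$ be the counts of $e,e'$ in $W_s$. Taking $e'$ next without a tie would require $n'<n-1$, and would lower $\|v\|_1$ by two. So the game takes $e$, which requires $n\le n'$. The window $W_{s+1}$ is then closed and has the same counts. Every edge appears in turn as $e$, which forces $v=0$. Equation (\ref{closed}) completes the argument.

\paragraph{Capture.}
Let $t_*$ be the first time at which $W_t$ is balanced, and put $B=2P(K+P)$. \emph{For every $\tau$ and every integer $0\le J\le\tau/B$,}
\begin{equation}
\Pr(t_*\ge\tau+JB)\le\big(1-p^{2B}\big)^J .
\label{capture}
\end{equation}
The delay $t_*-\tau$ thus has an exponential tail, up to time $\tau$, with a rate independent of $\tau$. The probability of never becoming balanced is at most $(1-p^{2B})^{\lfloor\tau/B\rfloor}$. This accounts for the observation in Ref.~\cite{thmg} that lock-in comes soon after $t=\tau$ even for very long horizons.

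Let $\ell_\mu(t)$ be the outcome at the last departure from $\mu$ before time $t$. To define it from the start, imagine an Euler tour ending at $\mu_0$ before time zero; this tour does not contribute to $U$. Call step $t$ a \emph{repeat} if $w_t=\ell_{\mu_t}(t)$, and define the half-integer vector
\begin{equation}
c(t)=U(t)-\tfrac12\ell(t).
\end{equation}
A repeat adds $x(e_t)$ to $c$, and any other step leaves $c$ unchanged. The derivation of Eq.~(\ref{capture}) has three parts. The first is a standard property of rotor walks, and the second adapts their least action principle \cite{priezzhev,holroyd}.

(i) \emph{A continuation without repeats follows one Euler tour periodically.} At time $t$, the last exit of any node other than $\mu_t$ leads to $\mu_t$ or to a node that was left later. These exits therefore form a tree directed towards $\mu_t$. Follow the continuation until it is about to use an edge for a second time. It has then left its current node twice, and has entered no node more than twice. So it is back at $\mu_t$, with both entrances used. The tree edge of a node is the second of its exits to be taken. If that edge has been used, so have both exits of the node, and hence both entrances. Induction outwards along the tree shows that all edges have been used. The position and the last exits are now restored, so the tour repeats.

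(ii) \emph{If $c(t')=c(t'+L)$, then the $L$ steps starting at $t'$ form a balanced window.} Put $t''=t'+L$, and let $n$ be the edge counts of these steps. Let $r(j)$ be the counts of the first $j$ steps of the repeat-free continuation from $t'$, and let $\nu_j$ be its position after them. At each node $\mu$ we have
\[
U_\mu(t'')-U_\mu(t')=\tfrac12\big[\ell_\mu(t'')-\ell_\mu(t')\big].
\]
Hence the two entries of $n$ at $\mu$ are the counts of an initial piece of the alternating sequence $-\ell_\mu(t'),\ell_\mu(t'),\dots$. If that piece is nonempty, it ends with $\ell_\mu(t'')$. The entries of $r(j)$ also count an initial piece of this sequence.

Take the largest $j$ with $r(j)\le n$, and put $d=n-r(j)$. Wherever $d$ has an outgoing edge, it contains both the exit that the continuation would take next and the exit $\ell_\mu(t'')$. By maximality, $d$ has no edge leaving $\nu_j$. But $d$ is a nonnegative flow from $\nu_j$ to $\mu_{t''}$. So these nodes coincide, and $d$ is a circulation which avoids them. If $d$ were nonzero, we could follow the last exits at time $t''$ within its support and arrive at $\mu_{t''}$, a contradiction. Therefore $n=r(L)$, which is balanced by (i).

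(iii) Divide the times $0,\dots,JB-1$ into $J$ blocks of length $B$, and call a block \emph{good} if it contains no repeat. In the basic MG the only forced moves are non-repeats. Each block is therefore good with conditional probability at least $p^B$, given the past.

Consider a good block $s_0,\dots,s_0+B-1$, on which $c$ has the constant value $c^*$. During the $B$ steps starting at time $\tau+s_0$, prescribe the outcomes
\begin{equation}
w_t=\Sgn\big[c^*_{\mu_t}-U_{\mu_t}(t)\big].
\label{steer}
\end{equation}
Since $|U_\mu(t-\tau)-c^*_\mu|=\frac12$, this prescription agrees with the least-used rule whenever there is no tie. It is therefore followed with conditional probability at least $p^B$.

Suppose that it is followed. A repeat at $\mu$ has $w_t(c^*_\mu-c_\mu)=|c^*_\mu-U_\mu|+\frac12\ge1$, so it lowers $\|c-c^*\|_1$ by one. While $c\neq c^*$, a repeat occurs in every $2P$ steps. Otherwise, by (i), both exits would be taken at a node with $c_\mu\ne c^*_\mu$. At such a node $U_\mu=c_\mu\pm\frac12$ stays on one side of $c^*_\mu$, so Eq.~(\ref{steer}) prescribes only one exit. The initial distance is at most $\|u\|_1+P\le K+P$. After $B$ steps we thus have $c(\tau+s_0+B)=c^*=c(s_0+B-1)$. By (ii), $W_{\tau+s_0+B-1}$ is balanced.

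Now condition on the first $\tau$ steps, and let $G$ be the number of good blocks. Each gives a separate attempt, so the probability of failure is at most $(1-p^B)^G$. Averaging over the blocks one at a time gives Eq.~(\ref{capture}).

Capture also has positive probability for short horizons. By (i), it occurs whenever the first $L$ steps contain no repeat.

\section{Results}

\paragraph{The peaks.}
In a locked game $u(t)=-x(e_t)$, so no agent is undecided. Let $b_\mu=\sum_i\omega_i^\mu$, and let $D_\mu=\sum_i|\xi_i^\mu|$ be the number of agents whose strategies disagree at $\mu$. Equation (\ref{att}) gives $A[t]=b_{\mu_t}-w_tD_{\mu_t}$. Every edge has frequency $1/(2P)$, and hence
\begin{equation}
\sigma^2=\frac1P\sum_\mu\big(D_\mu^2+b_\mu^2\big)-\Big(\frac1P\sum_\mu b_\mu\Big)^2\qquad(k=0).
\label{peak}
\end{equation}
This is exact at finite $N$, and it depends neither on $\lambda$ nor on the cycle. It explains why the volatility computed in Ref.~\cite{thmg} stays accurate at the peaks although the chain is not ergodic there. Since $|f_t|=\frac12$ and $\overline w=0$, we have $|\sigma^2/N^2-\frac14|\le\eta$.

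The locked cycles exist, and Eq.~(\ref{peak}) holds on them, for any $\Omega$ with $D_\mu>|b_\mu|$ for all $\mu$. This includes the $N=101$ example of Ref.~\cite{thmg}. Reading its matrix with the strategy ordering of Ref.~\cite{dmg} gives $D=(51,43,52,52)$ and $b=(8,6,7,-7)$, so that $\sigma^2=2501.75$.

\paragraph{Away from the peaks.}
For long horizons no other $\tau$ reaches this height. \emph{If $m\ge2$ and $k\ne0$, then almost every run, balanced or not, satisfies}
\begin{equation}
\frac{\sigma^2}{N^2}\le\frac14-\frac1{100}\Big(1-\frac3P-\frac{3(m+3)}{L}\Big)+\eta .
\label{gap}
\end{equation}
Call time $t$ \emph{leading} if $|u_{\mu_t}(t)|$ is strictly larger than every other $|u_\nu(t)|$. At a time which is not leading, either $f_t=0$, or with probability $\frac14$ one term of $X$ cancels or outweighs $u_{\mu_t}$ in Eq.~(\ref{f}). The rest of $X$ is symmetric, so $|f_t|\le\frac38$.

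Suppose now that $t,t+1,t+2$ are all leading, with distinct histories $\mu,\nu,\rho$. Put $j=|u_\nu(t+1)|$. If $j=1$, then $\nu$ is the only nonzero coordinate of $u(t+1)$, so $v(t+1)=0$ and $u(t+2)=-x(e_{t+1-\tau})$. As $t+2$ is leading, $W_{t+1}$ is closed. Equation (\ref{closed}) then gives $k=0$, which is excluded. Hence $j\ge2$.

One step changes $u$ by at most two in the norm $\|\cdot\|_1$. Since $t$ and $t+2$ are leading, both $|u_\mu(t+1)|$ and $|u_\rho(t+1)|$ are at least $j-1$. With probability $\frac1{16}$ these two terms of $X$ together cancel or outweigh $u_\nu$. Thus $|f_{t+1}|\le\frac{15}{32}$.

Any three consecutive times with distinct histories therefore include one with $f^2\le\frac14-\frac{31}{1024}$. The histories fail to be distinct only if $e_t$ or $e_{t+1}$ is a loop, or if $e_t$ lies on the unique cycle of length two. This happens with frequency at most $6M_\tau/L$. Each time belongs to three triples, and $\frac{31}{3072}>\frac1{100}$. Equations (\ref{varf}) and (\ref{first}) now give Eq.~(\ref{gap}).

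\paragraph{The sawtooth.}
\emph{For $0\le k\le m/2$ and any $\lambda$, almost every run that becomes balanced satisfies}
\begin{equation}
\Big|\frac{\sigma^2}{N^2}-F_k^2\Big|\le\frac{k\,2^{k+2}}{P}+\eta,\qquad
F_k=\frac1{4^{k+1}}\binom{2k+2}{k+1}.
\label{saw}
\end{equation}
The values of $F_k$ are $\frac12,\frac38,\frac5{16},\frac{35}{128},\dots$, and $F_k^2\sim1/(\pi k)$ for large $k$. The first error term is at most $2m/\sqrt P$. It is therefore negligible compared with $F_k^2$ over the whole range when $m$ is large.

The case $k=0$ was treated above, so let $k\ge1$. Call a time \emph{regular} if the $k+1$ holes leave $k+1$ different nodes. By Eq.~(\ref{holes}), $u$ then has exactly $k+1$ nonzero entries, all $\pm1$, and one of them is at the head. In this case $X+k$ is binomial with $2k$ fair trials, so
\[
|f_t|=\tfrac12\Pr\big(X\in\{0,1\}\big)=F_k .
\]
This crowd size also appears in the basic MG \cite{acosta}, where the number of nonzero entries fluctuates. What must be shown here is that almost all times are regular.

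Call a simple cycle \emph{short} if its length is at most $k$, and let $S$ be the set of nodes on short cycles. A history on a cycle of length $i\le k$ is a word with period $i$, and its last $i$ letters determine the cycle. Hence $|S|<2^{k+1}$. By the theorem of Fine and Wilf \cite{finewilf}, a word of length at least $i+j$ with periods $i$ and $j$ has period $\gcd(i,j)$. Since $m\ge2k$, distinct short cycles have no node in common. Moreover, a node with two outgoing holes lies in $S$. Two pieces of the decomposition into a path and cycles pass through it, and one of them must be a short cycle.

Consider a connected component of the holes which does not contain the head, at a time $t>t_*+\tau$. It is a circulation with at most $k$ edges, so it consists of $j$ copies of a single short cycle $\gamma$. We claim that $j=1$. An exit from $\gamma$ that is not an edge of $\gamma$ carries no hole, so it occurs among the scored steps. The head has thus visited $\gamma$ within the last $\tau$ steps; let $s$ be its last visit. New holes end at the tail, which always belongs to the head's component. Going backwards from $t$, we see that the component has been unchanged and separate since time $s+1$. At time $s$ the head left $\gamma$ by an edge which then had just one hole, while the other exit had $j$. The least-used rule gives $j=1$.

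At an irregular time, a node with two outgoing holes therefore lies in the head's component. It can be reached from the head along at most $k-1$ holes. Outside $S$ the head has exactly one outgoing hole, and must take it. So the head is in $S$ at one of the times $t,\dots,t+k-1$. Each node is visited with frequency at most $2\lambda/L\le2/P$. Irregular times hence have frequency at most $\delta=k2^{k+2}/P$.

Finally, the outcomes in a balanced window sum to at most $k$ in absolute value, so $|\overline w|\le k/L$. Using $f_t=-w_t|f_t|$, we obtain
\[
\big|\overline{f^2}-F_k^2\big|\le\frac\delta4,\qquad
\big|\overline f\big|\le\frac{k}{2L}+\frac\delta2\le\frac{9\delta}{16}.
\]
Thus $|\Var f-F_k^2|\le\delta$ when $\delta\le1$, and this bound is trivial otherwise. Equation (\ref{saw}) follows from Eq.~(\ref{varf}).

\paragraph{One step below a peak.}
For $k=1$ the stationary state can be found exactly for every $m\ge2$, which removes the first error term in Eq.~(\ref{saw}). Label the two constant histories by $i=0,1$. Let $\beta_i$ be the probability that the game leaves history $i$ when $u=0$; this is a binomial tail fixed by $b_i$ and $D_i$. Put
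\[
z_i=\frac{\beta_i}{1-\beta_i},\qquad z=z_0+z_1,\qquad \Delta=\lambda(2+z)-1 .
\]
\emph{Almost every run that becomes balanced satisfies}
\begin{equation}
\left|\frac{\sigma^2}{N^2}-\left\{\frac9{64}-\frac{(2\lambda+7)(2+z)}{128P\Delta}
-\Big[\frac{(4\lambda-1)(z_0-z_1)}{16P\Delta}\Big]^2\right\}\right|\le\eta .
\label{kone}
\end{equation}

There are now two holes, and the only short cycles are the loops. The holes other than loops form a walk from head to tail, which the head must follow in order. The sequence of non-loop edges is therefore periodic. One period, or \emph{lap}, uses each such edge $\lambda$ times. It makes $\lambda$ \emph{passages} through each constant history, and only the numbers of loops made at these passages can change.

On leaving a passage, the head may leave one loop hole behind. We then say that it \emph{carries} a loop of that type. Successive passages are at least two non-loop edges apart, so this is the only way in which they interact. The state on entering a passage consists of the carried loop, if any, and the number of loops last made at each of the $2\lambda$ passages. Including the carried one, there are $\lambda$ loops of each type.

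Consider a passage of type $i$. If a loop of the other type is being carried, the head copies the tail and the state is unchanged. Otherwise let $n$ be the number of loops last made at this passage, plus one if a loop is being carried. If $n=0$ the state is again unchanged. If $n\ge1$, there are $n-1$ steps at which both holes lie on the loop, so that $|f|=\frac12$. They are followed by one tie, at which $u=0$. With probability $\beta_i$ the head then leaves, having made $n-1$ loops and carrying one. Otherwise it makes all $n$ loops and carries none. All other steps are regular and have $|f|=\frac38$.

Give weight $1$ to every state with no carried loop, and weight $z_i$ to every state carrying type $i$. Each passage is a heat-bath update for these weights, so it preserves them. Any passage can leave the state unchanged, and a loop can be carried from any passage to any other of its type. The normalized weights are therefore the unique stationary distribution for the given sequence of non-loop edges.

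There are $Q(r)=\binom{r+\lambda-1}{\lambda-1}$ ways to place $r$ loops on $\lambda$ passages. Put $q=Q(\lambda-1)/Q(\lambda)=\lambda/(2\lambda-1)$. The total weight is $Q(\lambda)^2(1+qz)$. The states which produce a tie at a given passage of type $i$ have weight $Q(\lambda)^2q(1+z_i)$. A lap takes $2P\lambda$ steps on average, so ties at history $i$ have frequency
\begin{equation}
\theta_i=\frac1{2P}\,\frac{q(1+z_i)}{1+qz}=\frac{\lambda(1+z_i)}{2P\Delta}.
\end{equation}
Given a tie, the other $\lambda-1$ loops of that type are placed uniformly. The mean of $n-1$ is thus $(\lambda-1)/\lambda$.

We now compare $f_t$ with $-\frac38w_t$, whose time average vanishes. Taking history $0$ to be the one whose loop has outcome $-1$, we find
\begin{align}
\overline{f^2}&=\frac9{64}+(\theta_0+\theta_1)\Big[\frac7{64}\,\frac{\lambda-1}{\lambda}-\frac9{64}\Big],\\
\overline f&=\sum_{i=0,1}(-1)^i\,\theta_i\Big[\frac18\,\frac{\lambda-1}{\lambda}+\frac38(2\beta_i-1)\Big].
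\end{align}
Substituting $2\beta_i-1=(z_i-1)/(z_i+1)$ and using Eq.~(\ref{varf}) gives Eq.~(\ref{kone}).

As $\lambda\to\infty$, the expression in braces tends to
\begin{equation}
\frac9{64}-\frac1{64P}-\Big[\frac{z_0-z_1}{4P(2+z)}\Big]^2 ,
\end{equation}
with a nonzero correction of order $1/\lambda$. The periodicity in $\tau$ is therefore exact at the peaks, but only asymptotic one step below them.

\section{Conclusion}

We have reduced the crowded THMG to a walk which takes the exit least used in its recent past. The largest edge multiplicity in the window never increases, and for long horizons it reaches its least possible value with high probability. The scores are then determined by $k+1$ holes, where $k$ depends only on $\tau$ modulo $2^{m+1}$. This leads to a complete list of the deterministic cycles, to the exact peak height in Eq.~(\ref{peak}), to the gap in Eq.~(\ref{gap}), and to the closed forms in Eqs.~(\ref{saw}) and (\ref{kone}). None of these requires the $2^{m+\tau}$-state transition matrix.

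Several questions remain. We have not proved that capture is certain at fixed $\tau$, and the rate in Eq.~(\ref{capture}) is far too small to predict observed lock-in times numerically. For $m/2<k<2P$ we obtain Eqs.~(\ref{holes}), (\ref{capture}) and (\ref{gap}), but no formula for $\sigma$. Apart from Eq.~(\ref{peak}), the results require a crowded population in the full strategy space. Random histories are not covered, since the Lyapunov argument uses the fact that each step starts where the previous one ended.

\end{document}
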